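\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,tikz}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{open}{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newenvironment{proofsketch}{\begin{proof}[Proof sketch]}{\end{proof}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\td}{\tilde d}

\title{\textbf{How many faces can a salesman visit?}\\[0.5ex]
\Large Planar subset TSP is fixed-parameter tractable\\
in the number of terminal faces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Subset TSP asks for a shortest closed walk through a given set of terminals
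in an undirected graph. We solve it exactly in planar graphs in
$2^{O(f)}n^{O(1)}$ time, where $f$ is the number of faces covering the
terminals. The number of terminals is unrestricted. The algorithm is
deterministic, uses polynomial space, and allows arbitrary nonnegative edge
lengths. In contrast, Steiner tree is known to be W[1]-hard for the same
parameter. We view a tour as a way of patching together the tours of the
individual faces, and prove that the order of the patches around each face can
be ignored: the resulting relaxation never underestimates the optimum.
We also obtain fixed-parameter algorithms for graphs on orientable surfaces,
for walks with prescribed endpoints, and for polygons with holes.
\end{abstract}

\begin{table}[h]
\centering
\begin{tabular}{|l|l||l|l|}
\hline
problem & graph & complexity & ref\\ \hline\hline
Steiner tree & planar & W[1]-hard; $2^{O(f)}n^{O(\sqrt f)}$ & \cite{KNL}\\
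subset Hamiltonian path & planar, $f=1$ & $\in$ P & \cite{Witness}\\
subset Hamiltonian path & planar & $2^{2^{\mathrm{poly}(f)}}n^2$ & from \cite{TW}\\
subset TSP & planar, $f=1$ & $\in$ P & from \cite{Kal}\\ \hline
\textbf{subset TSP} & planar & $2^{O(f)}n^{O(1)}$ & Thm~\ref{main}\\
\textbf{subset TSP} & genus $g$ & $(f+g)^{O(f+g)}n^{O(1)}$ & Thm~\ref{surface}\\
\textbf{subset TSP, given endpoints} & planar & $f^{O(f)}n^{O(1)}$ & Cor~\ref{paths}\\
\hline
\end{tabular}
\caption{Complexity when the terminals lie on $f$ faces. Bold rows are proved
here. Throughout, $n$ is the size of the input.}
\label{results}
\end{table}

\section{Introduction}

Abel et al.\ \cite{Witness} classified the path-drawing puzzles of the video
game \emph{The Witness}. Most of them are hard. The main exception rests on a
theorem about planar graphs: a simple path through prescribed
\emph{terminals}, called a \emph{subset Hamiltonian path}, can be found in
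polynomial time when all terminals lie on one face. They compare this problem
with two classical problems on graphs with edge lengths.
\emph{Steiner tree} asks for a shortest tree containing the terminals, and
\emph{subset TSP} asks for a shortest \emph{tour}, that is, a closed walk
visiting every terminal. All three problems are NP-hard in planar graphs, and
all three are easy when the terminals share a face. For subset TSP, it is then
optimal to visit the terminals in their order around the face \cite{Kal}.

In this paper, we ask how far the easy case extends.
Table~\ref{results} lists the known and new answers.

\paragraph{Terminals on few faces.}
The standard measure of distance from the easy case is the number $f$ of faces
needed to cover the terminals. Erickson, Monma, and Veinott \cite{EMV} solved
Steiner tree in $n^{O(f)}$ time. Kisfaludi-Bak, Nederlof, and van Leeuwen
\cite{KNL} improved this to $2^{O(f)}n^{O(\sqrt f)}$ and proved W[1]-hardness,
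so the exponent of $n$ must grow with $f$ unless $\mathrm{FPT}=\mathrm{W}[1]$.
Subset Hamiltonicity has no lengths, and recent algorithms handle it by
deleting irrelevant vertices \cite{TW,BCW}. Those deletions preserve
feasibility but not distances.

For planar subset TSP with $k$ terminals, Klein and Marx \cite{KM} and Marx,
Pilipczuk, and Pilipczuk \cite{MPP} obtained the running time
$2^{O(\sqrt k\log k)}n^{O(1)}$. But $k$ can be linear in the number of vertices
even when $f=2$. We know of no earlier algorithm that is fixed-parameter
tractable in $f$. We give one, showing that for this parameter tours are easier
than trees.

\begin{restatable}{theorem}{mainthm}\label{main}
Given a connected undirected plane graph with nonnegative integer edge lengths,
and a set of terminals covered by $f$ given faces, a shortest tour can be found
deterministically in $2^{O(f)}n^{O(1)}$ time and polynomial space.
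\end{restatable}

If the embedding and the faces are not given, they can be found within the same
time bound \cite{BM}.

\paragraph{Patching.}
Start with a separate tour around each face. Any other tour arises by opening
some gaps between consecutive terminals and joining the loose ends by paths.
Section~\ref{sec:framework} separates the topology of these paths, called a
\emph{scheme}, from the choice of gaps, called a \emph{placement}. Each opened
gap meets two paths and each path meets two gaps. The cost of a placement is
therefore a sum along disjoint cycles, which is easy to minimize. The obstacle
is that the gaps on each face must be distinct and in the right order, and these
constraints tie the cycles together.

Section~\ref{sec:placements} proves our main structural result: all of these
constraints can be dropped. Section~\ref{sec:zigzags} compresses a scheme to
$O(f)$ paths. Sections~\ref{sec:crossings} and~\ref{sec:algorithm} show that
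$2^{O(f)}$ compressed schemes suffice.

\paragraph{Earlier techniques.}
Patching subtours goes back to Gilmore and Gomory \cite{GG}, and the four-point
inequality we use is Kalmanson's \cite{Kal}. Overlaying the unknown tour with a
known one, and excluding a grid of crossings by an exchange, is an idea of Klein
and Marx \cite{KM}, who used it to bound treewidth. Enumerating curves by their
crossings with a fixed system of shortest paths follows Chambers et al.\
\cite{CCELW} and Erickson and Nayyeri \cite{EN}.

\paragraph{Variants and open problems.}
Section~\ref{sec:variants} treats surfaces, prescribed endpoints, and polygons.
Section~\ref{sec:open} lists the questions that remain.

\section{Patching Framework}\label{sec:framework}

In this section, we turn the terminal faces into holes of a surface and describe
tours as curves on that surface.

\subsection{Holes and Curves}

Let $G$ have $k\ge3$ terminals; smaller instances are trivial. We modify the
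instance in three steps.

\paragraph{Holes.}
Partition the terminals into nonempty classes, each lying on one of the given
faces. After splitting off at most two singleton classes, we may assume that
there are $f\ge3$ classes. For each class, draw a disk, called a \emph{hole},
inside its face. Join each terminal of the class to the boundary of the hole by
a new edge of length $0$, without crossings, and make the new endpoint the
terminal in place of the old one. Draw one more such edge to each hole. Its
endpoint, the \emph{peg} of the hole, is not a terminal.

Let $\Sigma$ be the sphere minus the interiors of the holes. The graph meets
$\partial\Sigma$ exactly in the terminals and pegs, all of which have degree $1$.

\paragraph{Degrees.}
Replace each vertex of degree more than $3$ by a plane tree of maximum degree
$3$ whose edges have length $0$.

\paragraph{Ties.}
Number the edges $e_0,\dots,e_{|E|-1}$, and replace the length $\ell(e_i)$ by
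$3^{|E|}\ell(e_i)+3^i$. A shortest closed walk through a given vertex set uses
each edge at most twice, because otherwise two copies of the edge could be
removed. Hence a shortest tour for the new lengths is also shortest for the old
ones, and the last $|E|$ ternary digits of its length are its edge
multiplicities. Shortest paths are now unique as well.

\medskip
Write $d$ for distance and $\OPT$ for the length of a shortest tour. By the last
step, it is enough to compute the number $\OPT$.

Thicken $G$ to a neighborhood $N\subseteq\Sigma$, with a disk for each vertex and
a band for each edge. A curve in $N$ determines a walk in $G$, which traverses an
edge whenever the curve passes the middle of its band. The \emph{length} of the
curve is the length of this walk. Let $X$ be either the set of terminals or the
set of pegs. An \emph{$X$-curve} is a simple closed curve in $N$ that meets
$\partial\Sigma$ exactly in $X$. The points of $X$ divide it into \emph{legs}.

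We use the standard fact that a connected embedded multigraph with even degrees
has a noncrossing Euler tour, which can be perturbed into a simple closed curve.

\begin{lemma}\label{curves}
A shortest $X$-curve has the same length as a shortest closed walk through $X$,
and can be computed from such a walk. It is unique up to isotopy fixing
$\partial\Sigma$, and each of its legs follows a shortest path.
\end{lemma}

\begin{proof}
Every $X$-curve gives a closed walk through $X$. Conversely, take a shortest such
walk and draw its repeated edges in parallel. A noncrossing Euler tour of this
multigraph gives an $X$-curve of the same length. Its legs follow shortest paths,
by optimality.

The walk of a shortest $X$-curve never immediately reverses an edge except at a
point of $X$, because lengths are positive. So in every other vertex disk, the
curve consists of disjoint arcs joining different bands. There are at most three
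bands at the disk, so these arcs are determined by the edge multiplicities. The
multiplicities are in turn determined by the length.
\end{proof}

\subsection{The Universal Cover}

Orient $\partial\Sigma$ with $\Sigma$ on its left. Let $\tilde\Sigma$ be the
universal cover, and call its boundary components \emph{lines}. We need three
standard facts, valid for every compact orientable surface with at least three
boundary circles \cite{Eps,FM}.
\begin{enumerate}
\item[(F1)] $\tilde\Sigma$ is a closed disk with some boundary points removed.
So $\partial\tilde\Sigma$ has a cyclic order in which each line is an increasing
interval, and two paths whose endpoints alternate in this order must meet.
\item[(F2)] A simple arc between boundary points either cuts off a disk from
$\Sigma$ or lifts to arcs joining two different lines.
\item[(F3)] The deck group $\pi_1(\Sigma)$ is free, and only the identity
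preserves two different lines.
\end{enumerate}

Let $\td$ denote distance in the preimage of $G$, possibly infinite. It is at
least the distance between the projected endpoints.

\begin{observation}\label{four}
If lifted terminals $p_1,p_2,p_3,p_4$ appear in this cyclic order, where
$p_3=p_4$ is allowed, then
\[
\td(p_1,p_3)+\td(p_2,p_4)\ \ge\
\max\bigl\{\td(p_1,p_2)+\td(p_3,p_4),\ \td(p_1,p_4)+\td(p_2,p_3)\bigr\}.
\]
\end{observation}

\begin{proof}
By (F1), any $p_1$--$p_3$ path shares a vertex with any $p_2$--$p_4$ path.
Reconnect the four halves at that vertex.
\end{proof}

The terminals divide $\partial\Sigma$ into $k$ \emph{gaps}. For a gap $x$, let
$h(x)$ be the distance in $G$ between its two ends, and let $H$ be the sum of
$h$ over all gaps. Thus $H$ is the cost of touring each hole separately.

On each line, number the lifted terminals by consecutive integers, and give the
gap between $x$ and $x+1$ the number $x$. A lifted gap has the same $h$-value as
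its projection, so
\begin{equation}\label{hug}
h(x)\le\td(x,x+1).
\end{equation}

\subsection{Schemes and Placements}

\begin{definition}[Scheme]
A \emph{scheme} is a simple closed curve in $\Sigma$ that meets each boundary
circle in a nonempty finite union of disjoint intervals of positive length.
These intervals are its \emph{stretches}, and the remaining arcs of the curve are
its \emph{links}. The intervals of $\partial\Sigma$ between stretches are
\emph{ports}.
\end{definition}

Each end of a link is either the \emph{first} or the \emph{last} endpoint of a
port, according to the boundary orientation. We call this its \emph{type}.

A link is \emph{trivial} if it cuts off a disk from $\Sigma$. The rest of the
scheme is connected and visits other holes, so it lies outside this disk. The
disk is therefore bounded by the link and a single port. To \emph{absorb} the
link is to replace it by that port, which gives a scheme with one link fewer.

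\begin{definition}[Placement]
A \emph{placement} $\varphi$ of a scheme $S$ sends each lifted port to a gap on
the same line, and commutes with deck transformations. If a port is sent to gap
$x$, then its first endpoint is sent to terminal $x$ and its last endpoint to
terminal $x+1$. Define
\[
\cost(S,\varphi)=H-\sum_{\text{ports }\pi}h(\varphi(\pi))
+\sum_{\text{links }uv}\td(\varphi(u),\varphi(v)),
\]
where each sum uses one lift of each port or link. The placement is \emph{tight}
if the two ends of every lifted link are sent to the two ends of a lift of a
shortest path of $G$.
\end{definition}

A placement amounts to a free choice of one integer for each port. Ports may be
placed out of order, and several ports may share a gap, in which case the cost of
that gap is subtracted several times. An isotopy of $\Sigma$, even one that slides
the boundary, lifts to an isotopy preserving every line. So isotopic schemes have
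the same placements, with the same costs and the same tightness.

\begin{lemma}\label{complete}
A shortest curve $C$ through the terminals gives a scheme $S_C$ that has no
trivial links and has a tight placement of cost $\OPT$. Its links are legs
of $C$.
\end{lemma}

\begin{proof}
Widen each point where $C$ touches $\partial\Sigma$ into a short stretch. There
is now one port in each gap; place it there. By Lemma~\ref{curves}, this
placement is tight and costs $H-H+\OPT$. A trivial link follows the shortest path
between the ends of its gap $x$, so its length cancels the term $-h(x)$. Absorbing
all trivial links therefore preserves the cost.
\end{proof}

\section{Placements}\label{sec:placements}

In this section, we show that nothing can be gained by placing ports out of order
or on top of each other.

\begin{theorem}\label{sound}
Every placement $\varphi$ of every scheme $S$ satisfies
$\cost(S,\varphi)\ge\OPT$.
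\end{theorem}

\begin{proofsketch}
The links of a scheme are disjoint, so placing their ends in the wrong order
forces the corresponding paths to cross. Uncrossing sorts the ports around each
hole. If two consecutive ports then share a gap, a second kind of uncrossing
merges them, and saves enough length to pay back the extra subtraction. Once the
ports are strictly ordered, they describe a tour.
\end{proofsketch}

Call a placement \emph{sorted} if, along each line, the gaps assigned to
successive ports are nondecreasing.

\begin{lemma}\label{sort}
If $S$ has no trivial links, then every placement of $S$ can be replaced by a
sorted placement of no greater cost.
\end{lemma}

\begin{proof}
Orient $S$, so that every link has a head and a tail. By the Jordan curve
theorem, each hole lies on one side of $S$, so all stretches of a hole are
traversed in the same direction. It follows that
\begin{equation}\label{types}
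\text{two link ends on one line have the same type}
\iff\text{both are heads or both are tails.}
\end{equation}

We temporarily let the two endpoints of a port move independently. Let $\psi$
send each lifted link end to a terminal on its line, commuting with deck
transformations. Initially $\psi$ is given by the placement. The \emph{length} of
$\psi$ is $\sum\td(\psi(u),\psi(v))$, summed over one lift $uv$ of each link. An
\emph{inversion} is a pair of ends $u<u'$ of the same type on the same line with
$\psi(u)>\psi(u')$. Such ends are not deck translates of each other, because
$\psi$ preserves the order of translates on a line. So we can \emph{swap} an
inversion by exchanging $\psi(u)$ and $\psi(u')$, and doing the same in all deck
translates.

\paragraph{Swapping does not increase length.}
Let $u<u'$ be an inversion, and let $uv$ and $u'v'$ be the lifted links at these
ends. By \eqref{types}, $u$ and $u'$ are both heads or both tails. They are not
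translates, so the two links project to different links of $S$. By (F2), neither
$v$ nor $v'$ is on the line of $u$. The links are disjoint, so by (F1) the cyclic
order is $u,u',v',v$. There are two cases.
\begin{enumerate}
\item Suppose $v'$ and $v$ lie on one line and $\psi(v')>\psi(v)$. They are both
tails or both heads, so by \eqref{types} they also form an inversion. Swap both
inversions. The two links trade their lengths, and the total is unchanged.
\item Otherwise the images appear in the cyclic order
$\psi(u'),\psi(u),\psi(v'),\psi(v)$, where the last two may coincide. Swap only
$u,u'$. By Observation~\ref{four}, the length does not increase.
\end{enumerate}

\paragraph{Swapping terminates.}
Consider a hole with $m$ terminals and $r$ ports, and one line above it. Number
the ports on this line by $j\in\mathbb Z$. Fix a type, and let $y_j$ be the image
of the endpoint of port $j$ of that type. Then $y_{j+r}=y_j+m$, so $ry_j-mj$ has
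period $r$. Swapping an inversion $i<j$ decreases the nonnegative integer
\[
\sum_{t=1}^{r}(ry_t-mt)^2
\]
by $2rm(y_i-y_j)(j-i)>0$. Summing over holes and types, we see that no inversions
remain after finitely many swaps.

\paragraph{The result is a placement.}
A swap preserves the multiset of values of the sequence $(y_j)$, and also the sum
$y_1+\dots+y_r$. These data determine a nondecreasing sequence. Indeed, the
multiset determines it up to a shift of the indices, and a shift by $s$ changes
the sum by $sm$.

Initially, the sequence for last endpoints is the sequence for first endpoints
plus $1$. By this uniqueness, the same is true at the end. So the final $\psi$
comes from a sorted placement. The multiset of gaps used in $\Sigma$ has not
changed, so neither has the sum of the $h$-terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sound}]
We may assume that the cost is finite, and we use induction on the number of
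links. A trivial link whose port is placed at $x$ contributes, together with that
port, $\td(x,x+1)-h(x)\ge0$. In this case, absorb the link and apply induction.
Otherwise, by Lemma~\ref{sort}, we may assume that $\varphi$ is sorted.

\paragraph{Two ports share a gap.}
Suppose two consecutive ports on a line are both placed at $x$. They project to
different ports of $S$, because translates along a line receive different gaps.
Let $[u,u']$ be the stretch between them, so that $\varphi(u)=x+1$ and
$\varphi(u')=x$. Let $uv$ and $u'v'$ be the lifted links at its ends. These
project to different links, since otherwise $S$ would meet only one hole. As
before, the cyclic order is $u,u',v',v$, and neither $v$ nor $v'$ is on the line
of $u$.

We claim that the images appear in the cyclic order
$x,\ x+1,\ \varphi(v'),\ \varphi(v)$. This is immediate if $v$ and $v'$ are on
different lines. If they are on the same line, then the two links together with
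$[u,u']$ and $[v',v]$ bound a disk. A link with an end strictly between $v'$ and
$v$ would be trapped in this disk. It would have both ends in $[v',v]$,
contradicting (F2). So $[v',v]$ is a single stretch or a single port. If it were
a stretch, the boundary of the disk would project onto all of $S$, and $S$ would
meet at most two holes. So it is a port, and $\varphi(v)=\varphi(v')+1$, which
proves the claim.

Observation~\ref{four} and \eqref{hug} now give
\begin{equation}\label{merge}
\td(\varphi(v),\varphi(v'))+h(x)\ \le\
\td(\varphi(u),\varphi(v))+\td(\varphi(u'),\varphi(v')).
\end{equation}
Push the stretch slightly off the boundary. This merges the two links into one,
which has a lift from $v$ to $v'$. It also merges the two ports into one, which we
place at $x$. Every surviving link end keeps its image, and one term $-h(x)$
disappears. By \eqref{merge}, the cost does not increase, and induction applies.

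\paragraph{No two ports share a gap.}
In this case, the ports of each hole occupy distinct gaps in their own cyclic
order. So the stretches partition the terminals: the stretch between ports placed
at $x<x'$ receives the terminals $x+1,\dots,x'$. Follow $S$. Along each stretch,
visit its terminals consecutively using shortest paths. Along each link, take the
shortest path between the images of its ends. The stretches have total length
$H-\sum_\pi h(\varphi(\pi))$, and each link costs at most its $\td$-term. We
obtain a tour of length at most $\cost(S,\varphi)$.
\end{proof}

The shortcuts in this proof may revisit vertices, so the argument does not apply
to simple paths.

\begin{restatable}{open}{simplepaths}
In planar graphs, is finding a \emph{shortest} subset Hamiltonian path
fixed-parameter tractable in $f$?
\end{restatable}

\section{Zigzags}\label{sec:zigzags}

A shortest tour can alternate between two holes many times, so the number of
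links of $S_C$ is not bounded in terms of $f$. In this section, we show that such
zigzags are the only source of extra links, and that dynamic programming can
handle them.

\subsection{Folding and Unfolding}

A link is \emph{foldable} if its two ends have the same type. Each side of such a
link is adjacent to a stretch at one end and to a port at the other. To
\emph{fold} the link, pull a small piece of this stretch alongside the link until
it lies in the port; see Figure~\ref{fig}(a). The result is a scheme with two more
links and two more ports.

Up to isotopy, the result of $q$ successive folds does not depend on which side,
or which of the parallel copies, is used each time. It is a \emph{zigzag} of
$2q+1$ parallel links. Suppose a lift of the original link joins port $\pi$ on
line $L$ to port $\pi'$ on line $L'$. Then the lifted zigzag joins a sequence of
ports
\begin{equation}\label{chain}
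\pi=\pi_0,\ \pi_1,\ \dots,\ \pi_{2q+1}=\pi'
\end{equation}
that lie alternately on $L$ and $L'$. Both ends of the link from $\pi_i$ to
$\pi_{i+1}$ have the original type if $i$ is even, and the opposite type if $i$
is odd.

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=0.62]
\draw[dotted] (-1,2)--(2,2) (-1,0)--(2,0);
\draw[very thick] (-1,2)--(0,2)--(0,0)--(2,0);
\node[left] at (0,1) {$e_1$};
\node at (2.7,1) {$\leftrightarrow$};
\begin{scope}[xshift=4.6cm]
\draw[dotted] (-1,2)--(3,2) (-1,0)--(3,0);
\draw[very thick] (-1,2)--(0,2)--(0,0)--(1,0)--(1,2)--(2,2)--(2,0)--(3,0);
\node[left] at (0,1) {$e_1$};
\node[left] at (1.1,1) {$e_2$};
\node[right] at (2,1) {$e_3$};
\end{scope}
\node at (3,-1.2) {(a)};
\begin{scope}[xshift=11cm]
\foreach \i in {0,1,2}{
  \draw[very thick] (-0.6,\i)--(2.6,\i);
  \draw[dashed] (\i,-0.6)--(\i,2.6);}
\node at (3.5,1) {$\to$};
\node at (3.5,-1.2) {(b)};
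\end{scope}
\begin{scope}[xshift=16cm]
\draw[very thick] (-0.6,1)--(2.6,1)
  (-0.6,0)--(0,0)--(0,2)--(-0.6,2) (2.6,0)--(2,0)--(2,2)--(2.6,2);
\draw[dashed] (1,-0.6)--(1,2.6)
  (0,-0.6)--(0,0)--(2,0)--(2,-0.6) (0,2.6)--(0,2)--(2,2)--(2,2.6);
\end{scope}
\end{tikzpicture}
\caption{(a) Folding and unfolding a link; ports are dotted.
(b) The exchange in Lemma~\ref{exchange}.}
\label{fig}
\end{figure}

\begin{lemma}\label{reduce}
Let $S$ be a scheme with no trivial links. There is a scheme $S_0$ with at most
$6f$ links, all of them links of $S$, from which $S$ is obtained up to isotopy by
replacing foldable links with zigzags.
\end{lemma}

\begin{proof}
Cut $\Sigma$ along the links. A \emph{strip} is a piece that is a disk bounded by
two link sides and two boundary intervals. The two links of a strip are
different, and two strips cannot have the same pair of links, since in either case
the strips would glue up to all of $\Sigma$ and make it an annulus. The two
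intervals of a strip are not both stretches, since $S$ would then meet at most two
holes.

Suppose a link $e_2$ has a strip on each side, with other links $e_1$ and $e_3$.
At each end of $e_2$ there is one stretch and one port, and the two stretches
belong to different strips. So the scheme looks like the right side of
Figure~\ref{fig}(a), up to reflection. Remove $e_2$, $e_3$, and the stretch
between them, and add the port between them to the curve. This undoes a fold of
$e_1$. Repeat until no link has a strip on both sides, and call the result $S_0$.

Let $S_0$ have $\lambda$ links. Collapsing each hole to a point turns the links
into a connected plane multigraph with $f$ vertices and $\lambda-f+2$ faces. No
face has length $1$, because no link is trivial. Faces of length $2$ are strips,
and there are at most $\lambda/2$ of them. Hence
$2\lambda\ge3(\lambda-f+2)-\lambda/2$, which gives $\lambda\le6f-12$.
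\end{proof}

\subsection{Dynamic Programming}

For a scheme $S_0$ with no trivial links, let $\val(S_0)$ be the minimum cost of
a tight placement of any scheme obtained by folding each foldable link at most $k$
times. The value is $\infty$ if there is no such placement.

\begin{lemma}\label{dp}
Given a drawing of $S_0$ of polynomial complexity, we can compute $\val(S_0)$ in
polynomial time.
\end{lemma}

\begin{proof}
Fix a lift of each link $e$, joining lines $L\ne L'$. For a terminal $p$ on $L$
and a terminal $p'$ on $L'$, let $\delta_e(p,p')=\delta_e(p',p)$ be the length of
the lift of a shortest path of $G$ that joins them, or $\infty$ if there is no
such lift.

\paragraph{Listing the finite values.}
Connect each hole to a base point. Homotopy classes of paths between holes then
become words in the free group $\pi_1(\Sigma)$. Let $w$ be the word of $e$, let
$a$ and $b$ be the boundary loops of its two holes, and let $w'$ be the word of
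the shortest path between two terminals on these holes. All four words have
polynomial length. The lifts of that path from $L$ to $L'$ correspond to the
integer solutions of $w'=a^iwb^j$, and $i$ and $j$ give their endpoints.

By (F3), $a$ and $wbw^{-1}$ do not commute. Their axes in the Cayley tree
therefore share at most $|a|+|b|$ edges. So the reduced length of $a^iwb^j$ is at
least $|i|+|j|-O(|a|+|b|+|w|)$, and it suffices to try polynomially many pairs
$(i,j)$. Doing so for every pair of terminals lists all finite values of
$\delta_e$.

\paragraph{One link.}
Let $W_e(x,x')$ be the least contribution of $e$, including any new ports created
by folding it, when its two ports are placed at $x$ and $x'$. Encode the type
``first'' by $0$ and ``last'' by $1$. If the ends of $e$ have different types
$\varepsilon,\varepsilon'$, then
$W_e(x,x')=\delta_e(x+\varepsilon,x'+\varepsilon')$. If both have type
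$\varepsilon$, put $\varepsilon_i=(\varepsilon+i)\bmod2$. By \eqref{chain},
\[
W_e(x,x')=\min\left(\sum_{i=0}^{2q}
\delta_e(x_i+\varepsilon_i,\,x_{i+1}+\varepsilon_i)-\sum_{i=1}^{2q}h(x_i)\right),
\]
where the minimum is over $0\le q\le k$ and gaps $x=x_0,x_1,\dots,x_{2q+1}=x'$
lying alternately on $L$ and $L'$. This is a shortest-path problem in a layered
acyclic graph of polynomial size.

\paragraph{All links.}
Choose one lift of each port $\pi$ of $S_0$, and let $x_\pi$ be its gap. This
determines the gap of every other lift, and only polynomially many values of
$x_\pi$ give finite cost. We must minimize $H-\sum_\pi h(x_\pi)+\sum_eW_e$, where
$W_e$ depends only on the ports at the ends of $e$. Each port has two link ends,
so ports and links form disjoint cycles. On each cycle, try every value of one
variable and optimize the others in order around the cycle.
\end{proof}

\section{Crossings}\label{sec:crossings}

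It remains to find the right scheme $S_0$. Although it has few links, they might
wind around the holes in complicated ways. In this section, we limit this winding
by comparing the links with a shortest curve through the pegs.

Choose a shortest curve $C$ through the terminals and a shortest curve $R$ through
the pegs, in general position and with as few crossings as possible. An
\emph{arc} is a piece of $C$ or $R$ between consecutive crossings. It is
\emph{free} if it avoids $\partial\Sigma$. A \emph{bigon} or \emph{rectangle} is
a face of $C\cup R$ bounded by two or four free arcs, respectively.

\begin{lemma}\label{exchange}
There is no bigon, and no crossing is surrounded by four rectangles.
\end{lemma}

\begin{proof}
Let $Z$ be a nonempty set of free arcs with an even number of arc ends at every
crossing. Transfer each arc of $Z$ from its own curve to the other one. This gives
two plane graphs $C'$ and $R'$ with even degrees. We claim that they cannot both
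be connected, ignoring isolated vertices.

If they were, their noncrossing Euler tours would give a curve through the
terminals and a curve through the pegs. The total length would be unchanged, so
both curves would be shortest. They would cross at most once at each old crossing,
and not at all where $Z$ has exactly two ends. Such a crossing exists, because
$C\cup R$ is connected and $Z$ contains some but not all arcs. This contradicts
the choice of $C$ and $R$, and proves the claim.

The two sides of a bigon would form a set $Z$ violating the claim.

Now suppose four rectangles surround a crossing. They are distinct, because they
lie on the four different combinations of sides of $C$ and $R$. Their eight outer
sides are distinct from each other and from the four inner sides. Otherwise two
neighboring rectangles would share two opposite sides and form an annulus. A
boundary circle of that annulus would consist of free arcs and be all of $C$ or
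all of $R$, but both curves touch $\partial\Sigma$.

Let $Z$ consist of the eight outer sides. Draw $C$ horizontally, as in
Figure~\ref{fig}(b). Then $C'$ loses the top and bottom rows and gains the left
and right columns. These columns are joined by the middle row, and every remaining
piece of $C$ ends at a corner of the block, which lies on a column. So $C'$ is
connected. By symmetry, so is $R'$, contradicting the claim.
\end{proof}

\begin{lemma}\label{count}
Any $\lambda$ legs of $C$ cross $R$ at most $12(\lambda+2f)$ times in total.
\end{lemma}

\begin{proof}
Let $c$ be the number of crossings. Collapse each hole to a point, and consider
the plane graph formed by $R$ and the chosen legs. It consists of the cycle $R$
and some chords. It has $f+c$ vertices and $\lambda+f+2c$ edges, and hence
$\lambda+c+2$ faces. At most $2\lambda+2f$ faces are incident to a collapsed hole.
Call the others \emph{inner}. The sides of an inner face alternate between $C$
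and $R$, so its length is even.

The rest of $C$ passes through an inner face in disjoint arcs that end on $R$. No
such arc has both ends on the same side of the face, since an innermost one would
bound a bigon. Consequently no inner face has length $2$, and an inner face of
length $4$ is sliced into rectangles.

Suppose there are $Q$ inner faces of length $4$ and $Q'$ longer inner faces. By
Lemma~\ref{exchange}, at most three corners at each crossing belong to inner faces
of length $4$, so $4Q\le3c$. Counting all corners gives $4Q+6Q'\le4c$. Together
these give $Q+Q'\le11c/12$. Therefore
$\lambda+c+2\le11c/12+2\lambda+2f$, and the bound follows.
\end{proof}

\section{The Algorithm}\label{sec:algorithm}

We now assemble the pieces.

\mainthm*

\begin{proof}
First compute a shortest closed walk through the pegs. This is TSP on $f$ points,
which divide and conquer solves in $4^ff^{O(\log f)}n^{O(1)}$ time and polynomial
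space \cite{GS}. By Lemma~\ref{curves}, the walk determines the curve $R$ of
Section~\ref{sec:crossings} up to isotopy.

\paragraph{Candidates.}
A \emph{candidate} is a scheme with at most $6f$ links, none of them trivial,
whose links avoid the pegs and cross $R$ at most $96f$ times in total. Cutting
$\Sigma$ along $R$ gives two disks, bounded by the legs of $R$ and the boundary
circles cut at their pegs. So a candidate is determined up to isotopy by
\begin{itemize}
\item the number of crossings on each leg of $R$ and of link ends on each hole;
\item a noncrossing perfect matching of these $O(f)$ points in each disk; and
\item one bit for each hole, specifying which alternate intervals are ports.
\end{itemize}
There are $2^{O(f)}$ such descriptions. We generate them one at a time, discard
those that are not candidates, and compute $\val$ for the others using
Lemma~\ref{dp}. This takes $2^{O(f)}n^{O(1)}$ time and polynomial space. We claim
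that the smallest value found is $\OPT$.

\paragraph{Candidate $\to$ tour.}
Every finite value is the cost of a placement of a scheme. By
Theorem~\ref{sound}, it is at least $\OPT$.

\paragraph{Tour $\to$ candidate.}
Take the curve $C$ of Section~\ref{sec:crossings}. By Lemma~\ref{complete}, $S_C$
has at most $k$ links and a tight placement of cost $\OPT$. Lemma~\ref{reduce}
gives a scheme $S_0$ whose links are at most $6f$ legs of $C$, with
$\val(S_0)\le\OPT$. By Lemma~\ref{count}, these links cross $R$ at most
$12(6f+2f)=96f$ times. So $S_0$ is a candidate.

\medskip
Finally, the last ternary digits of $\OPT$ give the edge multiplicities of a
shortest tour, and we output an Euler tour of that multigraph.
\end{proof}

We have not tried to optimize the constant in the exponent, which is large. A more
interesting question is whether the square root in \cite{KM,MPP} survives.

\begin{restatable}{open}{squareroot}
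Can planar subset TSP be solved in $2^{O(\sqrt f\,\mathrm{polylog}\,f)}n^{O(1)}$
time?
\end{restatable}

\section{Further Variants}\label{sec:variants}

\subsection{Surfaces}

\begin{theorem}\label{surface}
If $G$ is cellularly embedded in an orientable surface of genus $g$, and the
terminals lie on $f$ given faces, then a shortest tour can be found in
$(f+g)^{O(f+g)}n^{O(1)}$ time.
\end{theorem}

\begin{proof}
Define $\Sigma$, schemes, and placements as before. We used planarity in three
places: for \eqref{types}, in the count in Lemma~\ref{reduce}, and in listing the
candidates.

\paragraph{Sorting.}
Cut $\tilde\Sigma$ along the lifted links. Since $\tilde\Sigma$ is simply
connected, we can color the pieces black and white so that each link separates the
two colors. Orient each lifted link with black on its left. Consecutive ports on a
line are separated by two link ends, so all ports on a line have the same color.
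This gives \eqref{types}.

The deck transformations that preserve colors form a subgroup of index at most
$2$, which contains the stabilizer of every line. Run the proof of
Lemma~\ref{sort} with this subgroup in place of the deck group, summing lengths
over its orbits of links. On each line, the outcome is the unique nondecreasing
sequence with the original multiset of values and the original sum over a period.
The outcome therefore commutes with the full deck group. So Lemma~\ref{sort} and
Theorem~\ref{sound} still hold.

\paragraph{Counting links.}
In Lemma~\ref{reduce}, Euler's formula now gives at least $\lambda-f+2-2g$ faces
that are disks. The same count, applied to these faces, gives
$\lambda\le6(f+2g)$.

\paragraph{Candidates.}
Put $t=f+g$. Take a shortest-path tree of $G$, and add $2g$ edges so that the
complement of the resulting graph in the closed surface is a disk. Repeatedly
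delete leaves other than pegs, and call the result $K$. Cutting $\Sigma$ along $K$
gives a disk. The graph $K$ consists of $O(t)$ \emph{branches}, each a shortest
path or a single edge.

Direct each branch, and draw it along the left margin of its bands, to the left
of all strands of $C$. A leg of $C$ then crosses a branch only at a vertex where
it joins or leaves the branch, or at an end of the branch. Unique shortest paths
intersect in at most one subpath, so each leg crosses each branch $O(1)$ times.

The links of $S_0$ thus become $O(t^2)$ disjoint chords of a polygon with $O(t)$
sides. A chord with both ends on the same side of a branch can be removed by an
isotopy. No chord has both ends on the same boundary circle, since it would be a
trivial link. The remaining chords are described by $O(t)$ pairs of sides, each
with a multiplicity of $O(t^2)$. With one bit for each hole, this gives $t^{O(t)}$
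descriptions, and we finish as in Theorem~\ref{main}.
\end{proof}

\subsection{Prescribed Endpoints}

A path in The Witness runs from a start to a destination. The corresponding
version of subset TSP costs us one handle.

\begin{corollary}\label{paths}
Given any vertices $s,t$ of a connected plane graph whose terminals lie on $f$
given faces, a shortest $s$--$t$ walk visiting all terminals can be found in
$f^{O(f)}n^{O(1)}$ time.
\end{corollary}

\begin{proof}
Add a path of three edges from $t$ to $s$, through a handle if necessary, and make
its two inner vertices terminals. The terminals now lie on $f+O(1)$ faces. Give
each new edge length $M$, where $M$ exceeds twice the total length of the original
edges. A tour that uses each new edge exactly once consists of the new path and an
$s$--$t$ walk through the original terminals. The best such tour has length less
than $4M$, and every other tour has length at least $4M$. Apply
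Theorem~\ref{surface} with $g\le1$.
\end{proof}

\subsection{Polygons with Holes}

De{\u\i}neko et al.\ \cite{DHOW} showed that Euclidean TSP in the plane is
fixed-parameter tractable in the number of points strictly inside the convex hull.
Theorem~\ref{main} extends this to domains with obstacles, each of which may carry
any number of points.

\begin{corollary}
Consider a polygon with $b$ holes and a set of sites, all but $j$ of which lie on
the boundary of the polygon or of its holes. On a real RAM with square roots, a
shortest closed route within the polygon that visits all sites can be found in
$2^{O(b+j)}n^{O(1)}$ time.
\end{corollary}

\begin{proof}
Draw every segment within the polygon between two sites or polygon vertices, and
subdivide the segments where they meet. Distances between sites in the resulting
plane graph are their geodesic distances, and $b+j+1$ faces cover the sites. Our
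algorithm only adds, subtracts, and compares lengths. So it accepts real lengths
if we break ties using the lexicographically ordered pairs $(\ell(e_i),3^i)$.
\end{proof}

\section{Open Problems}\label{sec:open}

Two questions arose above, and we repeat them here before adding one more.

\simplepaths*
\squareroot*

\paragraph{Directed graphs.}
Subset TSP in planar digraphs is subexponential in the number of terminals
\cite{MPP}. Is it fixed-parameter tractable in $f$? A shortest directed tour may
have to cross itself, so it need not give a scheme.

\end{document}
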